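# Coding and Reshaping with Forcings of Optimal Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming GCH and that $0^\sharp$ does not exist, Shelah and Stanley reshaped $\kappa^+$, for $\kappa\ge\aleph_2$, by a cofinality preserving forcing of size $\kappa^{+(\omega+1)}$. We show that under GCH size $\kappa^{++}$ suffices for every uncountable $\kappa$, and size $\aleph_3$ for $\kappa=\aleph_0$, exactly when some subset of $\kappa^{++}$ (respectively $\aleph_3$) has no sharp. Relative to large cardinals compatible with $V=L$, these bounds cannot be lowered for regular $\kappa$. We also obtain the optimal size for coding a subset of $\kappa^{+n}$ into the reshaped set.

## §0. INTRODUCTION

A set $W\subseteq\kappa^+$ is *reshaped* if $L[W\cap\delta]\models|\delta|=\kappa$ whenever $\kappa\le\delta<\kappa^+$. A forcing *codes and reshapes $Z$ at $\kappa$* if it preserves cofinalities, adds no $\kappa$-sequences of ordinals, and its generic extensions have the form $V[W]$, with $W\subseteq\kappa^+$ reshaped and $Z\in L[W]$.

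**Theorem 1.** *Let $\kappa$ be an infinite cardinal, $1\le n<\omega$, and $\lambda=\kappa^{+n}\ge\aleph_2$. Assume $2^\mu=\mu^+$ for $\kappa\le\mu\le\lambda$. The following are equivalent.*

(a) *Some subset of $\lambda^+$ has no sharp.*

(b) *Every $Z\subseteq\lambda$ is coded and reshaped at $\kappa$ by a forcing of size at most $\lambda^+$.*

(c) *Some cardinal preserving forcing of size at most $\lambda^+$ forces that $\kappa^+$ has a reshaped subset.*

**Theorem 2.** *Let $\kappa$ be an infinite cardinal and $\lambda=\kappa^{+\omega}$. Assume that $2^\mu=\mu^+$ for $\kappa\le\mu<\lambda$ and that some bounded subset of $\lambda$ has no sharp. Then every $Z\subseteq\lambda$ is coded and reshaped at $\kappa$ by a forcing of size at most $\lambda^+$.*

**Theorem 3.** *Assume $V=L$, let $\mu$ be regular and uncountable, and let $\nu>\mu$ be totally indescribable.*

(a) *There is a generic extension satisfying GCH, with the same cofinalities up to $\mu$ and with $\nu=\mu^+$, in which no cofinality preserving forcing of size at most $\mu^+$ produces a reshaped subset of $\mu^+$.*

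(b) *If $\mu$ is remarkable, there is a generic extension satisfying GCH in which no cofinality preserving forcing of size at most $\aleph_2$ produces a reshaped subset of $\omega_1$.*

Reshaping is due to Jensen [1], whose distributivity proof at $\kappa^+$ needs $H_{\kappa^{++}}$ to be constructible from a subset of $\kappa^+$. Shelah and Stanley [11] dispensed with this by coding and reshaping at $\omega$ consecutive cardinals at once. Their theorem is the case of Theorem 2 in which $\kappa\ge\aleph_2$ and $0^\sharp$ does not exist. Their forcing has size $\kappa^{+(\omega+1)}$ even when $Z$ is empty. The later treatments known to me either code the universe by class forcing [4, 12], or first collapse a singular cardinal and then reshape $\omega_1$ [9, 10].

We work at a single cardinal $\nu$. The method of [11], marking ordinals along a fast club, shows that reshaping can fail only if a single club of $\nu$ is eventually contained in every club of $\delta$ lying in $L[A\cap\delta]$, for stationarily many $\delta$. Pressing down then yields a sharp, unless $\nu^+$ is computed correctly from a small set. In that case one step of almost disjoint coding leads to Jensen's situation. Theorem 3 shows that this extra step can be unavoidable.

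Several other ideas are borrowed. The hypothesis of (2.1) resembles amenability of $C$-sequences [2]. Lemma (2.3) is a fragment of Jensen's proof of $\square$ [5]. Lemma (2.6) is analogous to Kunen's theorem that $(\nu^+)^L=\nu^+$ for weakly compact $\nu$ when $0^\sharp$ does not exist, and its well-foundedness argument comes from the proof of the Covering Lemma. Section 3 combines a localization forcing with club shooting in the manner of Magidor [8]. The embeddings of (3.1) are of the kind used by Lücke [7], and (3.5) forces a relativized form of Cheng's strong reflecting property [3].

**SUMMARY AND ORGANIZATION.** In §1 we define the forcings. The marking argument is (2.1), and (2.4) extracts the consequence of its failure. Sharps enter in (2.5) and (2.6). Theorems 1 and 2 are proved in (2.7) and (2.8), and Theorem 3 in §3. In (3.6) we deduce that the bound $\lambda^+$ is optimal and list what remains open.

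**NOTATION AND TERMINOLOGY.** A forcing is *$\rho$-distributive* if the intersection of $\rho$ dense open sets is dense. For singular $\rho$, this follows from distributivity at all smaller cardinals. The *join* of two sets puts one on the even and the other on the odd ordinals. The levels of $L[X]$ and $J[X]$ carry $X$ as a predicate, and Skolem hulls use their canonical well-orderings. We use condensation freely, together with the following standard facts, for $X\subseteq\delta$ with $\delta$ infinite.

**(F1)** $X^\sharp$ is the theory of $(L[X],\in,X,\delta)$ with constants for the ordinals below $\delta$ and for $\omega$ Silver indiscernibles above $\delta$. It is the unique Ehrenfeucht–Mostowski set whose models are well-founded and which satisfies the usual syntactic conditions. One of these says that each term denoting an ordinal below $\delta$ equals a constant. $X^\sharp$ exists iff some elementary $j:L[X]\to L[X]$ has critical point above $\delta$. If $X$ has a sharp, so do all sets of ordinals in $L[X]$. Set forcing adds no sharps for old sets.

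**(F2)** (Covering Lemma.) If $X$ has no sharp, every set $x$ of ordinals is included in a set in $L[X]$ of size at most $|x|+|\delta|^+$.

## §1. THE FORCINGS

In §1 and in (2.1)–(2.7), $\mu$ is an infinite cardinal, $\nu=\mu^+$ and $2^\mu=\nu$. Call $W\subseteq\nu$ *adequate for $\nu$* if it is reshaped and $H_\nu\subseteq L[W]$.

**(1.1) Definition.** Let $A\subseteq\nu$ and $H_\nu=L_\nu[A]$. The conditions of $\mathbf S(A)$ are the functions $p:\mathrm{lh}(p)\to2$, with $\mu\le\mathrm{lh}(p)<\nu$, such that
$$L[A\cap\delta,\,p|\delta]\models|\delta|=\mu\qquad\text{for }\mu\le\delta\le\mathrm{lh}(p).$$
They are ordered by extension.

A condition $p$ extends past any $\zeta<\nu$ with arbitrarily prescribed values at the new limit ordinals: write a code for a long enough well-ordering of $\mu$ on the successor ordinals in $(\mathrm{lh}(p),\mathrm{lh}(p)+\mu)$. The forcing has size $\nu$. So if it is $\mu$-distributive, it preserves cofinalities, and the join of $A$ with the generic set is adequate for $\nu$.

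**(1.2) Definition.** A club $c\subseteq\delta$ of limit ordinals is *legible* (for $A$) if $c\cap\beta\in L[A\cap\beta]$ for every limit point $\beta\le\delta$ of $c$.

**(1.3) Definition** (almost disjoint coding [6, 1]). Let $B\subseteq\nu^+$ be reshaped. Let $(b_\xi:\xi<\nu)$ be the least constructible partition of $\nu$ into sets of size $\nu$. For $\nu\le\xi<\nu^+$, let $b_\xi$ be the least unbounded subset of $\nu$ in $L[B\cap\xi]$ that meets each earlier $b_\zeta$ in a bounded set. It exists because $|\xi|=\nu$ in that model.

The conditions of $\mathbf C(B)$ are pairs $(\ell,r)$, where $\ell\in2^{<\nu}$ and $r$ consists of fewer than $\nu$ sets $b_\xi$ with $\xi\in B$. An extension enlarges both components and puts no new 1's into $\bigcup r$.

This forcing is ${<}\nu$-closed and $\nu^+$-c.c., and has size $\nu^+$. It adds $X\subseteq\nu$ such that $\xi\in B$ iff $X\cap b_\xi$ is bounded. By recursion on $\xi$, $B\in L[X]$.

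## §2. THE RESULTS

**(2.1) Lemma.** *Let $A$ be as in (1.1) and let $\rho\le\mu$ be regular. Suppose that for every club $E\subseteq\nu$ there are $\delta\in E$ of cofinality $\rho$ and a legible club $c\subseteq\delta$ with $(E\cap\delta)\setminus c$ unbounded in $\delta$. Then $\mathbf S(A)$ is $\rho$-distributive.*

*Proof.* Fix a condition $p_0$ and dense open sets $D_i$, $i<\rho$. If $\nu=(\beta^+)^{L[A\cap\beta]}$ for some $\beta<\nu$, then every function of length $<\nu$ extending a long enough condition is a condition, and we are done.

Otherwise let $\mathcal A=(L_\nu[A],\in,A,p_0,(D_i)_{i<\rho})$. Let $E$ be the club of $\delta>\mu$ such that $L_\delta[A]\prec\mathcal A$ and $\mathcal P(\beta)\cap L[A\cap\beta]\subseteq L_\delta[A]$ for all $\beta<\delta$. Take $\delta$ and $c$ from the hypothesis.

For a limit ordinal $\zeta>\mathrm{lh}(p)$, let $q(p,\zeta,i)$ be the least $q\in D_i$ extending $p$ which has value 1 at $\zeta$ and value 0 at all limit ordinals in $[\mathrm{lh}(p),\zeta)$. This function is definable in $\mathcal A$. We construct conditions $p_i$, $i\le\rho$, with $p_i\in L_\delta[A]$ for $i<\rho$.

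Given $p_i$, let $\zeta_i$ be the least $\zeta\in c$ above $\mathrm{lh}(p_i)$ such that $c$ misses the interval $(\zeta,\mathrm{lh}\,q(p_i,\zeta,i))$. Put $p_{i+1}=q(p_i,\zeta_i,i)$. To see that $\zeta_i$ exists, choose $\beta\in(E\cap\delta)\setminus c$ so large that $p_i\in L_\beta[A]$ and $c$ meets $(\mathrm{lh}(p_i),\beta)$. Then $\zeta=\max(c\cap\beta)<\beta$ works, since $q(p_i,\zeta,i)\in L_\beta[A]$.

At a limit $i\le\rho$ take the union. Its length $\beta=\sup_{j<i}\zeta_j$ is a limit point of $c$, and
$$\{\zeta_j:j<i\}=\{\zeta\in c\cap\beta:\ \zeta\ge\mathrm{lh}(p_0),\ p_i(\zeta)=1\}.$$
By legibility this set lies in $L[A\cap\beta,p_i]$. There $\beta$ is thus the supremum of at most $\mu$ ordinals of size $\mu$, so $p_i$ is a condition. If $i<\rho$, then $\beta<\delta$, and $p_i$ is definable in $\mathcal A$ from $i$ and $c\cap\beta\in L_\delta[A]$. Hence $p_i\in L_\delta[A]$.

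Finally, $p_\rho$ lies in every $D_i$. ∎

**(2.2) Proposition** (Jensen). (i) *If $A\subseteq\nu$ and $H_{\nu^+}=L_{\nu^+}[A]$, then $\mathbf S(A)$ is $\mu$-distributive.*

(ii) *If $B$ is adequate for $\nu^+$, then $\mathbf C(B)*\mathbf S(X)$ is $\mu$-distributive, $\nu^+$-c.c. and cofinality preserving, and has a dense subset of size $\nu^+$. It adds a set $W$ adequate for $\nu$ with $B\in L[W]$.*

*Proof.* (i) Given $E$ and $\rho$, let $C$ be the club of $\beta<\nu$ such that the hull of $\beta\cup\{\nu,A,E\}$ in $L_{\nu^+}[A]$ meets $\nu$ in $\beta$. For $\beta\in C$, this hull collapses to a level of $L[A\cap\beta]$, from which $C\cap\beta$ can be computed. Every point of $C$ is a limit point of $E$. So the $\rho$-th point $\delta$ of $C$ and $c=C\cap\delta$ satisfy the hypothesis of (2.1).

(ii) Each subset of $\nu$ in $V[X]$ has a name in $H_{\nu^+}^V\subseteq L[X]$, and the generic filter lies in $L[X]$. So $H_{\nu^+}=L_{\nu^+}[X]$ in $V[X]$, and (i) applies. ∎

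The next lemma replaces the Covering Lemma at ordinals of small cofinality.

**(2.3) Lemma.** *Suppose that $\mathrm{cf}\,\delta>\omega$, that $L_\delta[A]\prec L_\nu[A]$, and that $\delta$ is singular in $L[A\cap\delta]$. Then there is a legible club of $\delta$ of order type less than $\delta$.*

*Proof.* Write $J_\eta$ for $J_\eta[A\cap\delta]$. Let $M=J_\eta$ be the first level over which a cofinal map from a bounded subset of $\delta$ into $\delta$ is definable. Then $\eta>\delta$.

For $k\ge1$, a *$k$-question* is a $\Pi_{k-1}$ formula $\psi(\vec y)$ with parameters. Its *answer* is the least tuple satisfying it in $M$, if there is one. Tuples are compared by $<_M$ if $k=1$, and lexicographically with respect to $<_M$ if $k>1$. Let $H_k(Y)$ be the set of entries of answers to $k$-questions with parameters in $Y$.

We have $H_k(Y)\prec_{\Sigma_k}M$. For $k=1$ this is the usual $\Sigma_1$ hull. For $k>1$, a true $\Sigma_k$ statement about some answers gets a witness as follows: conjoin its matrix to the questions they answer, listing their variables first.

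Let $n\ge1$ be least such that $H_n(\beta^*\cup p)$ is unbounded in $\delta$ for some $\beta^*<\delta$ and finite $p\subseteq M$. If $n>1$, put $H=H_{n-1}$.

If $n=1$, then $\eta$ is a limit ordinal. Otherwise $M$ is the union of $\omega$ levels of the $S$-hierarchy. Since $\mathrm{cf}\,\delta>\omega$, a single formula and a single such level would then give a singularizing map belonging to $M$, against the minimality of $\eta$. In this case let $H(Y)$ be the $\Sigma_1$ hull of $Y\cup\{\delta\}$ in the first $J_{\eta'}$ that includes this set.

In both cases $H$ is monotone and finitary, and has the following properties.

- $H(\beta\cup q)\cap\delta$ is bounded in $\delta$ for all $\beta<\delta$ and finite $q$. This follows from the minimality of $n$, or of $\eta$.
- $H(Y)$ is $\Sigma_1$-elementary in a level of the hierarchy, and $\Pi_{n-1}$ formulas are absolute between it and $M$.
- $H(Y)$ computes $H(Y')$ correctly for every $Y'\subseteq Y$.

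List the $n$-questions with parameters in $\beta^*\cup p$ constructibly, in some order type $\alpha_0<\delta$. Let $y_i$ be the set of entries of the $i$-th answer, empty if there is no answer. Choose $\alpha\le\alpha_0$ least such that
$$H\Big(\beta'\cup p\cup q\cup\bigcup_{j<\alpha}y_j\Big)\text{ is unbounded in }\delta$$
for some $\beta'\in[\beta^*,\delta)$ and finite $q$. Then $\alpha>0$. It is a limit ordinal, since a last $y_j$ could be absorbed into $q$. Fix $\beta'$ and $q$, and put $H^i(\beta)=H(\beta\cup p\cup q\cup\bigcup_{j<i}y_j)$.

For $i<\alpha$, let $\beta_i$ be the least $\beta\ge\beta'$ with $H^i(\beta)\cap\delta=\beta$. It is below $\delta$ because $\mathrm{cf}\,\delta>\omega$. The sequence is nondecreasing and continuous, and it is cofinal in $\delta$ by the choice of $\alpha$. Its range $c$ is therefore a club in $L[A\cap\delta]$ of order type at most $\alpha$.

Let $\beta<\delta$ be a limit point of $c$, and let $i$ be least with $\beta_i=\beta$. The hull $H^i(\beta)$ collapses to a level of $J[A\cap\beta]$. For $j<i$, it contains the $j$-th answer if there is one, and contains no solution of the $j$-th question otherwise. So it correctly computes $y_j$, and also $H^j(\gamma)$ for $\gamma\le\beta$. Hence $c\cap\beta\in L[A\cap\beta]$. ∎

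**(2.4) Lemma.** *Suppose that $\mu$ is uncountable and $\mathbf S(A)$ is not $\mu$-distributive. Then there is a stationary set $T\subseteq\nu$ of ordinals of uncountable cofinality such that each $\delta\in T$ is regular in $L[A\cap\delta]$, and:*

$(\dagger)$ *If $T'\subseteq T$ is stationary and, for $\delta\in T'$, $d_\delta$ is an intersection of countably many clubs of $\delta$ lying in $L[A\cap\delta]$, then there is a stationary $T''\subseteq T'$ with $\beta\in d_\delta$ for all $\beta<\delta$ in $T''$.*

*Proof.* Distributivity fails at some uncountable regular $\rho\le\mu$. Let $E$ be a counterexample to the hypothesis of (2.1). Let $T$ consist of the $\delta\in E$ of cofinality $\rho$ such that $L_\delta[A]\prec L_\nu[A]$ and $E\cap\delta$ has order type $\delta$.

For $\delta\in T$, every legible club of $\delta$ contains a final segment of $E\cap\delta$, and so has order type $\delta$. By (2.3), $\delta$ is regular in $L[A\cap\delta]$.

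Now let $d\in L[A\cap\delta]$ be a club of $\delta$. Consider the $\beta<\delta$ for which the hull of $\beta\cup\{\delta,A\cap\delta,d\}$ in $L_\nu[A\cap\delta]$ meets $\delta$ in $\beta$. They form a club contained in $d$, and it is legible by condensation. So $d$ contains a final segment of $E\cap\delta$. Since $\mathrm{cf}\,\delta>\omega$, so does $d_\delta$. Fodor's lemma makes the starting point of this segment constant on a stationary set, which gives $(\dagger)$. ∎

**(2.5) Lemma.** *Let $\mu$ be uncountable, and suppose that every subset of $\mu$ has a sharp. If $A$ is as in (1.1) and has no sharp, then $\mathbf S(A)$ is $\mu$-distributive.*

*Proof.* Suppose not, and take $T$ from (2.4). For $\delta\in T$, the sharp of $A\cap\delta$ exists. Each Skolem term, with indiscernibles substituted for its last variables, defines a partial function from a finite power of $\delta$ to $\delta$. This function lies in $L[A\cap\delta]$, and so does its club of closure points. Let $d_\delta$ be the intersection of these countably many clubs.

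If $\beta\in d_\delta$, then the restriction of $(A\cap\delta)^\sharp$ to the constants below $\beta$ satisfies the characterization in (F1) of $(A\cap\beta)^\sharp$. By $(\dagger)$, the theories $(A\cap\delta)^\sharp$ form a chain as $\delta$ ranges over an unbounded subset of $\nu$.

The union of this chain satisfies the syntactic conditions for being $A^\sharp$. Its models are well-founded, because a descending sequence would involve only countably many constants. So $A^\sharp$ exists, a contradiction. ∎

**(2.6) Lemma.** *Let $\mu$ be uncountable. Suppose that $A_0\subseteq\mu$ has no sharp and $\gamma=(\nu^+)^{L[A_0]}<\nu^+$. Then for every $Z\subseteq\nu$ there is $A$ as in (1.1) such that $Z\in L[A]$ and $\mathbf S(A)$ is $\mu$-distributive.*

*Proof.* Fix a bijection $e:\nu\to L_\gamma[A_0]$. Let $A$ code $H_\nu$, $Z$, $A_0$ and the relation $\{(\xi,\zeta):e(\xi)\in e(\zeta)\}$.

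There is a club $C$ of $\delta>\mu$ such that $A_0\in e[\delta]\prec L_\gamma[A_0]$, $e[\delta]\cap\nu=\delta$, and $A\cap\delta$ codes, uniformly, $A_0$ and the restriction of this relation to $\delta$. For $\delta\in C\cup\{\nu\}$, let $M_\delta$ be the transitive collapse of $e[\delta]$, and let $e_\delta:\delta\to M_\delta$ be the induced bijection. Thus $e_\delta\in L[A\cap\delta]$. For $\beta<\delta$ we have elementary maps $\pi_{\beta\delta}=e_\delta\circ e_\beta^{-1}$, with critical point $\beta$ and $\pi_{\beta\delta}(\beta)=\delta$.

Suppose $\mathbf S(A)$ is not $\mu$-distributive, and take $T$ from (2.4), consisting of limit points of $C$. Call $\delta$ *full* if $\mathcal P(\delta)\cap L[A_0]\subseteq M_\delta$.

*Case 1: stationarily many $\delta\in T$ are not full.* For such $\delta$, define in $L[A_0]$:

- $x_\delta$, the least subset of $\delta$ outside $M_\delta$;
- $N_\delta$, the first limit level containing $x_\delta$;
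- $f_\delta$, the least bijection from $\delta$ onto $N_\delta$.

Let $d_\delta$ be the club of $\beta<\delta$ for which the hull of $\beta\cup\{\delta,A\cap\delta\}$ in $L_\nu[A\cap\delta]$ meets $\delta$ in $\beta$. Take $T''$ from $(\dagger)$.

For $\beta<\delta$ in $T''$, the inverse collapse of that hull sends $x_\beta,N_\beta,f_\beta$ to $x_\delta,N_\delta,f_\delta$, since their definitions are absolute. So $x_\beta=x_\delta\cap\beta$, and the maps $f_\delta\circ f_\beta^{-1}:N_\beta\to N_\delta$ form a commuting elementary system. Its direct limit is well-founded, as $\mathrm{cf}\,\nu>\omega$. It is therefore a level of $L[A_0]$, and it contains $x=\bigcup_{\delta\in T''}x_\delta$.

Hence $x\in L_\gamma[A_0]$, say $x=e(\xi)$. For $\delta\in T''$ above $\xi$ we get $x_\delta=x\cap\delta\in M_\delta$, a contradiction.

*Case 2: stationarily many $\delta\in T$ are full.* For such $\delta$,
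$$U_\delta=\{X\in\mathcal P(\delta)\cap L[A_0]:\delta\in\pi_{\delta\nu}(X)\}$$
is an $L[A_0]$-ultrafilter. A well-founded ultrapower would give an embedding of $L[A_0]$ into itself with critical point $\delta>\mu$, contrary to (F1). So there are ordinal valued functions $f^\delta_n\in L[A_0]$ with
$$X^\delta_n=\{\xi<\delta:f^\delta_{n+1}(\xi)<f^\delta_n(\xi)\}\in U_\delta\qquad(n<\omega).$$
Choose a regular $\theta>\nu$ with all these functions in $L_\theta[A_0]$.

For each $m<\omega$, consider the $\beta<\delta$ such that the hull of $e_\delta[\beta]\cup\{f^\delta_0,\dots,f^\delta_m\}$ in $L_\theta[A_0]$ meets $M_\delta$ in $e_\delta[\beta]$. They form a club, since $\delta$ is regular in $L[A\cap\delta]$. Take $\beta\in C\cap\delta$ in all these clubs. Collapsing the union of the hulls gives an elementary map
$$\sigma_\delta:L_{\theta_\delta}[A_0]\to L_\theta[A_0]$$
which extends $\pi_{\beta\delta}$ and has every $f^\delta_n$ in its range.

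By Fodor's lemma we may assume that $\beta$ does not depend on $\delta$. Choose $\delta_0<\delta_1$ with $\theta_{\delta_0}\le\theta_{\delta_1}$. Let $\bar f_n$ and $\bar X_n$ be the preimages of $f_n^{\delta_0}$ and $X_n^{\delta_0}$ under $\sigma_{\delta_0}$. By fullness $\bar X_n\in M_\beta$, and
$$\delta_0\in\pi_{\beta\nu}(\bar X_n)\cap\delta_1=\sigma_{\delta_1}(\bar X_n).$$
So the ordinals $\sigma_{\delta_1}(\bar f_n)(\delta_0)$ strictly decrease, a contradiction. ∎

**(2.7) Proposition.** *Suppose that $\mu$ is uncountable, $2^\nu=\nu^+$, and some subset of $\nu^+$ has no sharp. For every $Z\subseteq\nu$, some $\mu$-distributive, cofinality preserving forcing of size at most $\nu^+$ adds a set $W$ adequate for $\nu$ with $Z\in L[W]$.*

*If $\mu$ is regular and some subset of a cardinal $\sigma$ with $\sigma^+<\mu$ has no sharp, the forcing can be taken ${<}\mu$-closed and $\nu^+$-c.c.*

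*Proof.* There are four cases.

1. Every subset of $\nu$ has a sharp. Apply (2.5) at $\nu^+$, to a set that codes $H_{\nu^+}$ and has no sharp. Then apply (2.2)(ii).
2. Every subset of $\mu$ has a sharp, but some subset of $\nu$ has none. Apply (2.5) to a set coding that subset, $H_\nu$ and $Z$.
3. Some $A_0\subseteq\mu$ has no sharp, and $(\nu^+)^{L[A_0]}<\nu^+$. Apply (2.6).
4. Some $A_0\subseteq\mu$ has no sharp, and $(\nu^+)^{L[A_0]}=\nu^+$. Any $B\subseteq\nu^+$ which codes $H_{\nu^+}$ and has $A_0\in L[B\cap\nu]$ is adequate for $\nu^+$. Apply (2.2)(ii).

For the last assertion take $A_0\subseteq\sigma$, so that case 3 or 4 applies and the forcing is $\nu^+$-c.c. Restrict the factor $\mathbf S(A)$ to conditions of length at least $\beta$, where $A_0\in L[A\cap\beta]$. By (F2), every limit ordinal of cofinality $<\mu$ has a cofinal subset of order type $<\mu$ in $L[A_0]$. So unions of chains of fewer than $\mu$ such conditions are conditions. ∎

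*Proof of Theorem 1.* Assume (a). Apply (2.7) with $\nu=\lambda$, and then apply (2.2)(ii) $n-1$ times. Distributivity preserves the instances of GCH needed at later steps. The iteration has a dense subset of size at most $\lambda^+$, and adds a reshaped $W\subseteq\kappa^+$ with $Z\in L[W]$.

Now pass to the complete subalgebra generated by the name for $W$. This makes the extension $V[W]$, and keeps distributivity, preservation of cofinalities and the bound on the size of a dense subset. This proves (b), and (b) clearly implies (c).

Suppose (a) fails, and let $W\subseteq\kappa^+$ lie in a cardinal preserving extension $V[G]$ by a forcing of size at most $\lambda^+$. Let $B\subseteq\lambda^+$ code the forcing and a name for $W$. An embedding of $L[B]$ with critical point above $\lambda^+$ lifts to $L[B][G]$, so $W^\sharp$ exists. For club many $\delta<\kappa^+$, the hull of $\delta\cup\{\kappa^+\}$ and the indiscernibles of $L[W]$ meets $\kappa^+$ in $\delta$. This gives an elementary map $L[W\cap\delta]\to L[W]$ sending $\delta$ to $\kappa^+$. So $\delta$ is a cardinal in $L[W\cap\delta]$, and (c) fails. ∎

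**(2.8) Proof of Theorem 2.** Write $\kappa_j=\kappa^{+j}$. Suppose a subset of $\kappa_m$ has no sharp, and put $k=m+2$. By (F2), $\lambda^{\aleph_0}=\lambda^+$.

*Step 1.* For $j=k,k+1,\dots$, iterate with full support the forcings of (2.7) for $\mu=\kappa_j$. The $j$-th one is ${<}\kappa_j$-closed, $\kappa_j$-distributive and $\kappa_{j+2}$-c.c., and has size at most $\kappa_{j+2}$. So it preserves GCH on $[\kappa,\lambda)$.

The iteration has size at most $\lambda^+$. It preserves cofinalities and GCH on $[\kappa,\lambda)$, since its finite initial segments do so and its tails are increasingly closed. We obtain reshaped sets $Y_{j+1}\subseteq\kappa_{j+1}$ for $j\ge k$. By taking joins, we arrange that the odd part of $Y_{j+1}$ codes $Z\cap\kappa_{j+1}$.

*Step 2.* Let $b_{j,\xi}\subseteq\kappa_j$ be the sets which (1.3) associates with $Y_{j+1}$. Split each canonically into two unbounded halves, $b^0_{j,\xi}$ and $b^1_{j,\xi}$. Force with sequences $((\ell_j,r_j):k\le j<\omega)$, ordered coordinatewise as in (1.3). Here $\ell_j\in2^{<\kappa_j}$, and $r_j$ consists of fewer than $\kappa_j$ sets, each of the form
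$$b^0_{j,\xi}\text{ with }\xi\in Y_{j+1},\qquad\text{or}\qquad b^1_{j,\xi}\text{ with }\ell_{j+1}(\xi)=1.$$

This forcing is ${<}\kappa_k$-closed and has size $\lambda^+$. For each $j\ge k$, its part above $j$ is ${<}\kappa_{j+1}$-closed. The quotient has size $\kappa_{j+1}$ and is $\kappa_{j+1}$-c.c., since conditions with the same $\ell_k,\dots,\ell_j$ are compatible. So cofinalities are preserved, as is GCH on $[\kappa,\lambda)$.

Let $X_j\subseteq\kappa_j$ be the set added at $j$. From $X_j$ one decodes $Y_{j+1}$ using the sets $b^0_{j,\xi}$, and then $X_{j+1}$ using the sets $b^1_{j,\xi}$. Inductively, $\kappa_{j+1}$ is the successor of $\kappa_j$ in $L[X_k]$. So the entire decoding takes place in $L[X_k]$, and $Z\in L[X_k]$.

*Step 3.* Apply Theorem 1 to $X_k\subseteq\kappa_k$, and pass to the subalgebra generated by $W$ as before. ∎

## §3. THE LOWER BOUNDS

Let $\nu$ be totally indescribable in $L$. Let $V_1=L[G]$, where $G$ is generic for a $\nu$-c.c. forcing $\mathbf P\subseteq L_\nu$. We assume that in $V_1$:

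- GCH holds, $\mu$ is regular and uncountable, and $\nu=\mu^+$;
- for some bounded $G_0\subseteq\nu$, all sequences of ordinals of length $<\mu$ lie in $L[G_0]$.

For Theorem 3(a), take $\mathbf P=\mathrm{Col}(\mu,{<}\nu)$ and $G_0=\emptyset$. Write $G_\delta=G\cap L_\delta$. Below, $\delta^{+3}$ is computed in $L$.

**(3.1) Lemma.** *For each $z\in L_{\nu^{+3}}[G]$ there are, in $V_1$, an ordinal $\delta\in(\mu,\nu)$, a model $X\prec L_{\delta^{+3}}[G_\delta]$ and an elementary $j:X\to L_{\nu^{+3}}[G]$ such that $\delta+1\subseteq X$, $j|\delta=\mathrm{id}$, $j(\delta)=\nu$, $z\in\mathrm{ran}\,j$ and $G_0\in L[G_\delta]$.*

*Proof.* Work in $L$, and let $t$ list $\mathbf P$ and names for $z$ and $G_0$. Let $\Theta$ be the theory of $(L_{\nu^{+3}},\in,\nu,t,\xi)_{\xi<\nu}$. That $\Theta$ is such a theory for some $t$ is a statement of finite order about $(V_\nu,\in,\Theta)$. It therefore reflects to arbitrarily large inaccessible $\delta<\nu$, with witnesses $\bar t\in L_{\delta^{+3}}$.

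Corresponding Skolem terms define $j$ on the hull of $\delta\cup\{\delta,\bar t\}$. The preimage of $\mathbf P$ is $\mathbf P\cap L_\delta$, which is $\delta$-c.c. Its maximal antichains are thus fixed by $j$, and are maximal in $\mathbf P$. So $G_\delta$ is generic and $j$ lifts. If $\delta>\sup G_0$, then $G_0$ is its own preimage. ∎

**(3.2) Definition.** A *candidate* is a pair $a=(P,\dot W)$, where $P$ is a preorder on $\nu$ forcing $\mathrm{cf}\,\nu>\mu$, and $\dot W\subseteq\nu\times\nu$. For generic $K\subseteq P$, put $W=\{\xi:(\exists p\in K)\ (\xi,p)\in\dot W\}$. Write $a|\delta=(P|\delta,\ \dot W\cap\delta^2)$.

Let $F$ be a partial function from $\nu$ to $P$, and let $\mathcal D$ be a family of subsets of $P$. Say that $F$ *reduces $\mathcal D$ at* $\beta\in\mathrm{dom}\,F$ if $D\cap\beta$ is predense in $P$ below $F(\beta)$ for every $D\in\mathcal D$. Say that $F$ *seals* $\delta$ if:

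- $\delta$ is regular in $L[a|\delta]$;
- whenever $\mathcal D$ is, in $L[a|\delta]$, a family of at most $\mu$ dense subsets of $P|\delta$, $F$ reduces $\mathcal D$ at all sufficiently large $\beta\in\mathrm{dom}\,F\cap\delta$.

The conditions of $\mathbf Q(a)$ are the triples $(F,c,\mathcal D)$ such that:

- $c$ is a nonempty closed bounded subset of $\nu$, and $\mathrm{dom}\,F\subseteq\max c$;
- $F$ seals every limit point of $c$ of cofinality $\mu$;
- $\mathcal D$ is a family of at most $\mu$ dense subsets of $P$.

A condition $(F',c',\mathcal D')$ extends $(F,c,\mathcal D)$ if $c'$ end-extends $c$, $F'|\max c=F$, $\mathcal D'\supseteq\mathcal D$, and $F'$ reduces $\mathcal D$ at all new points of its domain.

This forcing is ${<}\mu$-closed, and conditions with the same *stem* $(F,c)$ are compatible. Since $P$ forces $\mathrm{cf}\,\nu>\mu$, any $p\in P$ has an extension $p'$ forcing that, for some fixed large $\beta$, the generic meets $D\cap\beta$ for all $D\in\mathcal D$. We may then set $F(\beta)=p'$ and add $\beta+1$ to $c$. So $\mathbf Q(a)$ adds a club $C$ and a function $F$ such that $\{F(\beta):\beta>\xi\}$ is dense in $P$ for every $\xi<\nu$.

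**(3.3)** In $V_1$, define an iteration $(\mathbf Q_\alpha:\alpha\le\nu^+)$ from names $\dot a_\alpha$ for candidates. A condition $q\in\mathbf Q_\alpha$ has as domain a subset of $\alpha$ of size at most $\mu$. Each $q(\beta)$ consists of a stem *in $V_1$* and a set of at most $\mu$ nice $\mathbf Q_\beta$-names for subsets of $\nu$. We require that $q|\beta$ force $q(\beta)\in\mathbf Q(\dot a_\beta)$.

Each $\mathbf Q_\alpha$ is ${<}\mu$-closed. Conditions with the same stems on their common domain are compatible. So a $\Delta$-system argument gives the $\nu^+$-c.c., and inductively $|\mathbf Q_\alpha|\le\nu^+$. If $\mathbf Q_\alpha$ is $\mu$-distributive, then $\mathbf Q_{\alpha+1}$ is dense in $\mathbf Q_\alpha*\mathbf Q(\dot a_\alpha)$.

**Lemma.** *Every $\mathbf Q_\alpha$ is $\mu$-distributive.*

*Proof.* We use induction on $\alpha$. Fix a condition $q_0$ and a sequence of $\mu$ dense open sets. Apply (3.1) with these and the iteration up to $\alpha$ in the range of $j$. Bars denote preimages.

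In $L[G_\delta]$ we have $\delta=\mu^+$, and $\bar{\mathbf Q}_{\bar\alpha}$ is an iteration of the same kind whose proper initial segments are $\mu$-distributive. It is ${<}\mu$-closed in $V_1$ as well, since $G_0\in L[G_\delta]$. In $V_1$, only $\mu$ of its dense subsets lie in $L[G_\delta]$. So $V_1$ contains a filter $g\ni\bar q_0$ which is generic over *all of* $L[G_\delta]$. By the $\delta^+$-c.c., $g\cap X$ meets every dense set in $X$.

For $\beta\in X\cap\bar\alpha$, let $F_\beta$ and $C_\beta$ be the function and the club of $\delta$ which $g$ adds at $\beta$. Define $q$ on $j[X\cap\bar\alpha]$ as follows. The stem of $q(j(\beta))$ is $(F_\beta,C_\beta\cup\{\delta\})$. Its names are all those occurring in $j(r)(j(\beta))$ for some $r\in g\cap X$.

We show by induction on $\xi\le\alpha$ that $q|\xi$ is a condition extending $j(r)|\xi$ for every $r\in g\cap X$. This suffices, for then $q$ extends $q_0$ and lies in all the given dense sets. Since $\mathrm{dom}\,j(r)=j[\mathrm{dom}\,r]$, only the steps from $\xi=j(\beta)$ to $\xi+1$ need attention.

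Let $H$ be $\mathbf Q_\xi$-generic with $q|\xi\in H$, and let $a=(P,\dot W)$ be the candidate at $\xi$. Put $N=L[G_\delta][g|\beta]$. By the induction hypothesis, $j$ lifts to
$$j:X[g|\beta]\to L_{\nu^{+3}}[G][H],$$
and the preimage of $a$ is $a|\delta$. By distributivity, all bounded subsets of $\delta$ in $N$ lie in $X$, and $j$ fixes them. This has two consequences.

1. $F_\beta$ seals the limit points of $C_\beta$ below $\delta$ that have cofinality $\mu$.
2. Let $D\subseteq\delta$ lie in $N$. If $D\cap\gamma$ is predense below $F_\beta(\gamma)$ in $P|\delta$, then it is so in $P$.

Since $j(D)\cap\gamma=D\cap\gamma$ for $D\in X[g|\beta]$ and $\gamma<\delta$, (2) shows that $F_\beta$ obeys the requirements imposed by each $j(r)(\xi)$.

It remains to check that $F_\beta$ seals $\delta$. We have $L[a|\delta]\subseteq N$, and $\delta$ is regular in $N$. Let $\mathcal D\in L[a|\delta]$ be as in the definition of sealing. By genericity over $N$, some condition added by $g$ at $\beta$ includes $\mathcal D$ in its third component. By (2), $F_\beta$ reduces $\mathcal D$ at all later points of its domain. ∎

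Let $V_2$ be an extension of $V_1$ by $\mathbf Q_{\nu^+}$. It has the same cofinalities as $V_1$ and satisfies GCH. A candidate of $V_2$ is a candidate in every intermediate model containing it. By the usual bookkeeping, we arrange that each one occurs as some $a_\alpha$.

**(3.4) Lemma.** *Let $a=(P,\dot W)$ be a candidate in $V_2$, with $P$ cofinality preserving, and let $K$ be $P$-generic over $V_2$. For some $\delta\in(\mu,\nu)$, the set $K\cap\delta$ is $P|\delta$-generic over $L[a|\delta]$, and $L[a|\delta][K\cap\delta]$ contains $W\cap\delta$ but no map of $\mu$ onto $\delta$.*

*Proof.* Let $C$ and $F$ be the objects added for $a$. The set $I=\{\beta:F(\beta)\in K\}$ is unbounded in $\nu$. Choose a limit point $\delta>\mu$ of both $C$ and $I$, of cofinality $\mu$, such that $K\cap\delta$ is a filter in $P|\delta$ and contains a witness for each element of $W\cap\delta$. Then $F$ seals $\delta$.

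So for every family $\mathcal D$ of at most $\mu$ dense subsets of $P|\delta$ in $L[a|\delta]$, there is $\beta<\delta$ such that $K\cap\beta$ meets all members of $\mathcal D$. In particular, $K\cap\delta$ is generic.

Apply this to the dense sets deciding the values of a name in $L[a|\delta]$ for a map $\mu\to\delta$. All its values are decided by conditions below a single $\beta<\delta$. They are therefore bounded in $\delta$, since $\delta$ is regular in $L[a|\delta]$. ∎

Every forcing of size at most $\nu$, together with a name for a subset of $\nu$, can be put in the form $(P,\dot W)$. This proves Theorem 3(a).

**(3.5) Proof of Theorem 3(b).** Let $G_0$ be $\mathrm{Col}(\omega,{<}\mu)$-generic over $L$. We use Schindler's characterization of remarkability [10, Lemma 2.6]. For each regular $\chi>\mu$ and $z\in L_\chi[G_0]$, there is in $L[G_0]$ an elementary map
$$\pi:L_{\bar\chi}[G_0|\bar\mu]\to L_\chi[G_0]$$
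with $z$ in its range, where $\bar\mu=\mathrm{crit}\,\pi<\bar\chi<\mu$ and $\bar\chi$ is regular in $L$.

Over $L[G_0]$, define a countable support iteration $(\mathbf R_\alpha:\alpha\le\nu)$. At stage $\alpha$, choose a regular $\theta_\alpha<\nu$ above $\mu$, $\alpha$ and the hereditary size of $\mathbf R_\alpha$. Write the current model as $L[B_\alpha]$, with $B_\alpha$ bounded in $\theta_\alpha$.

Call a countable $y\subseteq\theta_\alpha$ *correct* if its order type is a cardinal in $L[\bar B]$, where $\bar B$ is the image of $B_\alpha\cap y$ under the collapse of $y$. Force with increasing continuous sequences $(y_i:i\le\xi)$, $\xi<\omega_1$, of countable subsets of $\theta_\alpha$, such that $y_i$ is correct for every limit $i$.

We claim that each $\mathbf R_\alpha$ is $\omega$-distributive. Take $\pi$, with $\chi$ large, whose range contains the iteration, a given condition and countably many given dense open sets. Choose a filter $g$, generic over the countable domain of $\pi$, containing the preimage of the condition. Since $\bar\chi$ is an $L$-cardinal, $g$ is generic over $L[G_0|\bar\mu]$.

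Define $r$ on $\pi[\bar\alpha]$ as follows. If $g$ adds the sequence $(y_i)$ at $\beta$, let $r(\pi(\beta))$ be $(\pi[y_i])$ followed by its union $\pi[\bar\theta_\beta]$. Inductively, $r|\pi(\beta)$ forces that $\pi$ lifts to the extension by $g|\beta$. So the proper closed initial segments of $r(\pi(\beta))$ are conditions. Its last term is correct, because $\bar\theta_\beta$ is a cardinal in $L[G_0|\bar\mu][g|\beta]$, a model containing $\bar B_\beta$. Thus $r$ is a condition extending every member of $\pi[g]$, and the claim follows.

Stage $\alpha$ adds a chain of length $\omega_1$ with union $\theta_\alpha$. The iteration has size $\nu$, and is $\nu$-c.c. since $\nu$ is Mahlo. So the resulting model $V_1$ satisfies the assumptions of this section, with $\mu=\omega_1$ and $\nu=\omega_2$. Form $V_2$ as above.

Let $W\subseteq\omega_1$ be added over $V_2$ by a cofinality preserving forcing of size at most $\aleph_2$, with generic $K$. By (3.4), $W\in L[b][k]$, where $b=a|\delta$, and $k=K\cap\delta$ is generic over $L[b]$. Since $b\in V_1$, there is $\alpha$ such that $\delta<\theta=\theta_\alpha$ and $b\in L_\theta[B_\alpha]$. Let $(y_i:i<\omega_1)$ be the chain added at stage $\alpha$.

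In $V_2[K]$, take a countable elementary submodel $N$ of a large $H_\chi$ containing all these objects, and put $i=N\cap\omega_1$. Then $N\cap\theta=y_i$ is correct. Let bars now denote images under the collapse of $N$. Then $\bar\theta$ is a cardinal in $L[\bar B_\alpha]$, and hence in $L[\bar b]$.

So $L_{\bar\theta}[\bar b]$ contains all subsets of $\bar\delta$ in $L[\bar b]$. It follows that $\bar k$ is generic over $L[\bar b]$, and that all reals of $L[\bar b][\bar k]$ lie in $L_{\bar\theta}[\bar b][\bar k]$. By elementarity, the latter model contains $W\cap i$ and sees $i$ as uncountable. So $i$ is uncountable in $L[W\cap i]$, and $W$ is not reshaped. ∎

**(3.6) Remarks.**

(1) *The bound in Theorem 1 is optimal.* For $n=1$ and regular $\kappa$, this is Theorem 3(a). For $n\ge2$, apply Theorem 3(a) with $\mu=\kappa^{+(n-1)}$, and choose $Z\subseteq\lambda$ with $\lambda=(\mu^+)^{L[Z]}$. Any $W\subseteq\kappa^+$ with $Z\in L[W]$ is then a reshaped subset of $\mu^+$. So no forcing of size $\lambda$ codes and reshapes $Z$ at $\kappa$. By Theorem 3(b), the restriction $\lambda\ge\aleph_2$ cannot be dropped. In the remaining case, $n=1$ with $\kappa$ singular, no forcing at all is needed when $0^\sharp$ does not exist, by the Covering Lemma.

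(2) *The bound in Theorem 2 is optimal.* Suppose that $P=\bigcup_{j<\omega}P_j$, with $|P_j|<\lambda$, is $\omega$-distributive. Then some $P_j$ is dense below some condition. Otherwise the sets $\{q:q\text{ has no extension in }P_j\}$ would be dense and open, with empty intersection. If $P$ codes $Z$, it follows that $Z\in L[B]$, where $B$ is a bounded subset of $\lambda$ coding this small forcing and a name for $W$. This fails if $Z$ codes a full support product of Cohen subsets of the $\kappa^{+j}$, added over $L$.

(3) Theorem 3(a) needs a large cardinal. If $\mu$ is uncountable, $2^\mu=\mu^+$, and $\mu^+$ is not Mahlo in $L$, then (2.4) shows that $\mathbf S(A)$ is $\mu$-distributive. I have not determined the exact consistency strength.

(4) I do not know whether the hypothesis of Theorem 2 can be weakened to the necessary one, that some subset of $\lambda^+$ has no sharp. Coding sets beyond $\kappa^{+\omega}$ calls for Jensen's coding at limit cardinals, and is not treated here.
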